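\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Asymptotics of a canonical system]{Asymptotics of the canonical system\\ arising from the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\omega>1$, Suzuki attached to $\xi(\frac12+\omega-iz)$ a canonical system with Hamiltonian $\mathrm{diag}(m_\omega(a)^{-2},m_\omega(a)^2)$, where $m_\omega$ is a ratio of Fredholm determinants. He left its behavior as $a\to\infty$ open. We prove that
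$m_\omega(a)\sim C_\omega\,a^{-\omega-7/2}e^{2\pi a^2}$,
where $C_\omega$ is given by an extremal problem for the M\"obius function, and we obtain strong asymptotics for the solution of the system. These results hold unconditionally for $\omega\ge1/2$ and for every $\omega>0$ under the Riemann hypothesis. We also find the two leading terms of the logarithms of the determinants and the mean square fluctuation of the potential.
\end{abstract}
\maketitle

\section{Introduction}

Write the Riemann xi-function as
\[
\xi(s)=\gamma(s)\zeta(s),\qquad \gamma(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2).
\]
Throughout the paper $\omega>0$ is fixed, $\sigma=\frac12+\omega$, and
\[
E(z)=\xi(\sigma-iz),\qquad \Theta_\omega(z)=E(-z)/E(z).
\]
With $F^\sharp(z)=\overline{F(\bar z)}$ we have $E^\sharp(z)=E(-z)$, and we put $A^\omega=\frac12(E+E^\sharp)$, $B^\omega=\frac i2(E-E^\sharp)$. The Riemann hypothesis (RH) is equivalent to $\Theta_\omega$ being inner in the upper half-plane $\C^+$ for every $\omega>0$ (\cite{La05}, \cite[Proposition 1.2]{Su12}). When $\Theta_\omega$ is inner, $(A^\omega,B^\omega)$ is generated by a canonical system. We determine how this system behaves at its singular end.

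\subsection{de Branges spaces and the canonical system}
Let $H^2=H^2(\C^+)$ be the Hardy space. If $\Theta_\omega$ is inner, the de Branges space of $E$ (see \cite{dB}) is the first member $\cH_0$ of the decreasing chain
\[
\cH_t=\Bigl\{F\text{ entire}:\ \frac{F(z)}{e^{itz}E(z)},\ \frac{F^\sharp(z)}{e^{itz}E(z)}\in H^2\Bigr\},\qquad \|F\|^2=\int_\R\Bigl|\frac FE\Bigr|^2dx\qquad(t\ge0).
\]
By \cite[Section 2]{Su12}, for every $\omega>0$ there is an explicit real function $K\in L^1_{\rm loc}(\R)$, vanishing on $(-\infty,0)$, such that
\begin{equation}\label{K}
\int_0^\infty K(x)e^{izx}\,dx=\Theta_\omega(z)\qquad(\Im z>\sigma),
\end{equation}
with absolute convergence. It is locally square integrable exactly for $\omega>1/2$ and continuous exactly for $\omega>1$. Let $\sK$ be the operator with kernel $K(x+y)$, let $\sP_t$ be multiplication by $\mathbf 1_{(-\infty,t)}$, and put $\sK_t=\sP_t\sK\sP_t$. In the notation of \cite{Su12}, $K(x)=e^{x/2}h_\omega(e^x)$, and $\sK_t$ is the operator $\sH_{\omega,a}$ with $a=e^t$, written in logarithmic variables.

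Suzuki \cite[Theorem 2.3]{Su12} proved for $\omega>1$ that $1\pm\sH_{\omega,a}$ are invertible, and he solved explicitly the system
\begin{equation}\label{CS}
-a\frac{\partial}{\partial a}\begin{bmatrix}A_a(z)\\B_a(z)\end{bmatrix}
=z\begin{bmatrix}0&-1\\1&0\end{bmatrix}
\begin{bmatrix}m_\omega(a)^{-2}&0\\0&m_\omega(a)^2\end{bmatrix}
\begin{bmatrix}A_a(z)\\B_a(z)\end{bmatrix}
\end{equation}
with $(A_1,B_1)=(A^\omega,B^\omega)$, where
\begin{equation}\label{ratio}
m_\omega(a)=\det(1+\sH_{\omega,a})/\det(1-\sH_{\omega,a}).
\end{equation}

\subsection{Summary of issues}
The theorem just quoted gives no information on the size of $m_\omega(a)$, of the determinants, or of the solution for large $a$. Suzuki predicted that $(A_a,B_a)\to(\xi(\sigma),0)$, and he suggested that the behavior at infinity reflects the arithmetic of $\zeta(s)$. We give asymptotic formulas for all these quantities. Their order of growth comes from the gamma factor. The arithmetic enters through a single function $P_\omega(T)$, a prediction error for the weight $|\zeta(\sigma+ix)|^{-2}$.

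The reason is roughly as follows. The mass of a function in $\cH_t$ lies essentially in $|x|\ge4\pi a^2$, and near such a point its frequencies fill an interval of length $T=\arcosh(|x|/4\pi a^2)$. This length is comparable with the frequencies $\log n$ of $\zeta$. Hence an extremal function adapts to the oscillation of $\zeta$ only in part, and $P_\omega(T)$ measures how well it can do so.

\subsection{Organization of the paper}
Section 2 contains the statements. Section 3 sets up the system in the range of $\omega$ that we need. In Section 4 we find the asymptotics of the reproducing kernel of $\cH_t$ and deduce those of $m_\omega$. Section 5 treats the solution and the determinants, and Section 6 discusses the hypotheses.

\subsection{Related works}
In \cite{Su21}, Suzuki extended his construction to powers of $E$ and to the Selberg class, and proved that the reproducing kernels tend to zero, without a rate. In \cite{Su26} he constructs the system of $\xi+\xi'$ and finds the limit of its solution under RH. As recalled there, limits of this kind can be drawn from the general theory of de Branges, so we claim no novelty for the bare limit $(\xi(\sigma),0)$. The growth of the Hamiltonian of $\xi+\xi'$, which is different from ours, is raised as a problem in \cite[Section 1.5]{Su26}. For gamma factors alone there are exactly solvable systems; see Burnol \cite{Bu} and Lagarias \cite{La09}. We know of no earlier asymptotic formula for \eqref{ratio}, for any $\omega$.

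Several tools are borrowed. Section 3 follows the method of Kre\u\i n, Burnol and Suzuki; for continuous kernels, our definition of $m_\omega$ is a formula of \cite{Su20} (see also \cite{SuCh}). The use of a potential, a Szeg\H o function and $\bar\partial$-extensions comes from the theory of orthogonal polynomials \cite{Wi,MM}. Lemma \ref{duality} is a version of a duality known in prediction theory \cite{Na,CMP}. The control of the oscillation of a Hamiltonian through the imaginary axis, in Section 4.7, follows the idea of the entropy function of Bessonov and Denisov \cite{BD}.

\section{Main Results}

We call $\omega>0$ \emph{admissible} if $\omega\ge1/2$, or if $\zeta(s)\neq0$ in $\Re s>\frac12+\omega_0$ for some $\omega_0<\omega$. Under RH every $\omega>0$ is admissible.

We first define the system without using the continuity of $K$. For $t\ge0$ and a locally bounded measurable function $f$ on $\R$, let $f_t^\pm$ be the locally bounded solution of
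\begin{equation}\label{IE}
f^\pm_t(x)\pm\int_{-\infty}^tK(x+y)f_t^\pm(y)\,dy=f(x),
\end{equation}
and put $(\sR^\pm f)(t)=f_t^\pm(t)$. With $k_z^\pm(x)=E(z)e^{izx}\pm E(-z)e^{-izx}$, define
\[
m(t)=(\sR^-1)(t),\quad A(t,z)=\frac{m(t)}2(\sR^+k_z^+)(t),\quad B(t,z)=\frac i{2m(t)}(\sR^-k_z^-)(t).
\]
As functions of $a=e^t$ these are denoted by $m_\omega(a)$, $A_a(z)$, $B_a(z)$. The following statement is preparatory.

\begin{proposition}\label{system}
Let $\omega$ be admissible. Then \eqref{IE} is uniquely solvable, and the following hold.
\begin{enumerate}
\item The function $m$ is continuous and positive. The functions $A_a$ and $B_a$ are real entire, even and odd respectively, and $A_a(0)=\xi(\sigma)$. They solve \eqref{CS} for $a\ge1$, with $(A_1,B_1)=(A^\omega,B^\omega)$.
\item The reproducing kernel of $\cH_t$ is
\begin{equation}\label{J}
J(t;z,w)=\frac{\overline{A(t,z)}B(t,w)-A(t,w)\overline{B(t,z)}}{\pi(w-\bar z)}.
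\end{equation}
\item If $\omega>1/2$, then $\log m(t)=\int_0^t\nu(\tau)\,d\tau$ with $\nu\in L^2_{\rm loc}$, and
\begin{equation}\label{det}
\log\det(1-\sK_t^2)=-\int_0^t(t-\tau)\nu(\tau)^2\,d\tau .
\end{equation}
If $\omega>1$, then \eqref{ratio} holds, so the system and its solution are those of \cite{Su12}.
\end{enumerate}
\end{proposition}

Let $\mu$ be the M\"obius function. For $T\ge0$ define
\begin{equation}\label{P}
P(T)=P_\omega(T)=\inf_c\sum_{r\in\Q_{>0}}\Bigl|\sum_{n\ge1}\frac{\mu(n)}{n^{\sigma}}\,c\Bigl(\frac rn\Bigr)\Bigr|^2,
\end{equation}
where $c:\Q_{>0}\to\C$ has finite support contained in $\{1\}\cup(1,e^T)$ and $c(1)=1$. This function is nonincreasing, and $1<P(T)\le\zeta(2\sigma)/\zeta(4\sigma)$ (Section 4.2). Put
\begin{equation}\label{D}
D(v)=\exp\Bigl(\frac1{2\pi}\int_{-\infty}^\infty\frac{\log P(|T|)}{\cosh(T-v)}\,dT\Bigr)\qquad(|\Im v|<\pi/2).
\end{equation}

\begin{theorem}\label{main}
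Let $\omega$ be admissible. As $a\to\infty$,
\[
m_\omega(a)=(C_\omega+o(1))\,a^{-\omega-7/2}\,e^{2\pi a^2},
\]
where
\[
C_\omega=\frac{\xi(\frac12+\omega)}{2^{\omega+9/2}\pi^2}\exp\Bigl(\frac1\pi\int_0^\infty\frac{\log P_\omega(T)}{\cosh T}\,dT\Bigr).
\]
\end{theorem}

\begin{theorem}\label{solution}
Let $\omega$ be admissible, let $z=4\pi ia^2\sinh v$, and put
\[
\mathcal G_a(v)=\xi(\sigma)\frac{D(0)}{D(v)}\frac{(\cosh\frac v2)^{\omega+7/2}}{\sqrt{\cosh v}}\exp\bigl(2\pi a^2(1+v\sinh v-\cosh v)\bigr).
\]
As $a\to\infty$, locally uniformly in $|\Im v|<\pi/2$,
\[
A_a(z)=(1+o(1))\,\mathcal G_a(v)\cosh\frac v2,\qquad
m_\omega(a)^2B_a(z)=(1+o(1))\,i\,\mathcal G_a(v)\sinh\frac v2 .
\]
Moreover, locally uniformly in $z\in\C$,
\[
A_a(z)=\xi(\sigma)\Bigl(1-\frac{z^2}{16\pi a^2}+O(a^{-4})\Bigr),\quad
B_a(z)=(1+o(1))\frac{\xi(\sigma)z}{8\pi C_\omega^2}\,a^{2\omega+5}e^{-4\pi a^2}.
\]
\end{theorem}

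The last result covers the whole range in which $\sH_{\omega,a}$ is a Hilbert--Schmidt operator.

\begin{theorem}\label{determinant}
Let $\omega>1/2$. Then $I_\omega=\frac2\pi\int_0^\infty\log P_\omega(T)\cosh T\,dT$ is finite and positive, and as $a\to\infty$,
\begin{gather*}
\log\det(1-\sH_{\omega,a}^2)=-\pi^2a^4+2\pi\bigl(\omega+\tfrac72-I_\omega\bigr)a^2+o(a^2),\\
\int_1^a\Bigl(\frac{b\,m_\omega'(b)}{m_\omega(b)}-4\pi b^2\Bigr)^2\frac{db}b=(4\pi I_\omega+o(1))\,a^2 .
\end{gather*}
If $\omega>1$, the two determinants in \eqref{ratio} satisfy
\[
\log\det(1\pm\sH_{\omega,a})=-\frac{\pi^2}2a^4+\pi\bigl(\omega+\tfrac72-I_\omega\pm1\bigr)a^2+o(a^2).
\]
\end{theorem}

In Sections 3--5, $\omega$ is admissible, and all constants may depend on it.

\section{Proof of Proposition \ref{system}}

\subsection{The integral equations}
The function $E$ has no zeros in $\Im z\ge0$, and $\Theta_\omega$ is inner \cite[Sections 1.2 and 1.4]{Su12}. Write $\hat f(z)=\int f(x)e^{izx}dx$. By \cite[Lemma 4.1]{Su12}, $\sK$ is an isometry of $L^2(\R)$ with $\widehat{\sK f}(z)=\Theta_\omega(z)\hat f(-z)$. Thus it is a self-adjoint involution.

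Fix $t_1>0$ and let $0\le t\le t_1$. The norms of $\sK_t$ on $L^2$ and of $\sK\sP_t$ on $L^\infty(-t_1,t_1)$ are at most $\|K\|_{L^1(0,2t_1)}$. Approximating $K$ by smooth kernels, we see that both operators are compact and depend continuously in norm on $(t,K)\in[0,t_1]\times L^1(0,2t_1)$. The values of the second one are continuous functions.

Suppose that $\sK_tf=\pm f$. Then $f$ is supported in $[-t,t]$, and $\sK f=\pm f$ because $\sK$ is isometric. So $\hat f$ is of exponential type and vanishes at the zeros of $E^\sharp$, of which there are $\gg R\log R$ in $|z|\le R$. Hence $f=0$. (This is the argument of \cite[Lemma 4.3]{Su12}.) It follows that $\|\sK_t\|<1$. Therefore $1\pm\sK\sP_t$ are injective, hence invertible, on $L^\infty(-t_1,t_1)$. This solves \eqref{IE}, and the solution depends continuously on $(t,K)$.

We claim that $m>0$, $\sR^+1=1/m$, and
\begin{align}
m(t)^{\pm1}(\sR^\pm f)(t)&=f(0)+\int_0^tm^{\pm1}\,\sR^\mp f'\,d\tau,\label{R1}\\
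\langle(1\pm\sK_t)^{-1}\sP_tf,g\rangle&=\langle\sP_0f,g\rangle+\int_0^t\sR^\pm f\;\overline{\sR^\pm g}\,d\tau .\label{R2}
\end{align}
Here $f\in C^1(\R)$ in \eqref{R1}. In \eqref{R2}, $f,g\in L^2(\R)$ are locally bounded and continuous off $0$.

By continuity in $K$, it suffices to treat real kernels $K\in C_c^\infty(0,\infty)$ with $\|\sK_{t_1}\|<1$. Let $\phi_t^\pm$ solve \eqref{IE} with right-hand side $K(x+t)$, and put $\nu(t)=\phi_t^+(t)+\phi_t^-(t)$. Differentiate \eqref{IE} in $t$, and also in $x$ with an integration by parts. Uniqueness gives
\begin{equation}\label{deriv}
\partial_tf_t^\pm=\mp(\sR^\pm f)(t)\,\phi_t^\pm,\qquad
\partial_xf_t^\pm=(f')_t^\mp\mp(\sR^\pm f)(t)\,\phi_t^\mp ,
\end{equation}
and therefore
\begin{equation}\label{dirac}
(\sR^\pm f)'=\mp\nu\,\sR^\pm f+\sR^\mp f'.
\end{equation}
Taking $f=1$ gives $m=\exp\int_0^t\nu$ and $\sR^+1=1/m$, and \eqref{R1} follows. The first formula in \eqref{deriv} requires only that $f$ be continuous at $t$. By symmetry of the kernel, $\int_{-\infty}^t\phi_t^\pm g=\int_{-\infty}^tK(t+y)g_t^\pm(y)dy$. So the derivative of $\int_{-\infty}^tf_t^\pm\bar g$ is $\sR^\pm f\,\overline{\sR^\pm g}$, which proves \eqref{R2}.

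Since $(k_z^\pm)'=izk_z^\mp$, formula \eqref{R1} gives
\begin{equation}\label{ODE}
\partial_tA=zm^2B,\qquad\partial_tB=-zm^{-2}A,
\end{equation}
which is \eqref{CS}. The remaining assertions of (1) are immediate from the definitions.

\subsection{The reproducing kernel}
The map $f\mapsto E\hat f$ identifies $\{f\in L^2:\sP_tf=\sP_t\sK f=0\}$ with $\cH_t$ and multiplies norms by $\sqrt{2\pi}$. The orthogonal complement of the former space is the orthogonal sum of the ranges of $(1\pm\sK)\sP_t$. Hence the projection onto that space is
\[
\Pi_t=1-\tfrac12\sum_\pm(1\pm\sK)\sP_t(1\pm\sK_t)^{-1}\sP_t(1\pm\sK).
\]
For $\Im z,\Im w>\sigma$, the reproducing kernel equals $\frac1{2\pi}\langle\Pi_te_w,e_z\rangle$, where $e_z=E(z)e^{izx}\mathbf 1_{x>0}$. By \eqref{K},
\[
(1\pm\sK)e_z=k_z^\pm-(1\pm\sK\sP_t)\bigl(E(z)e^{izx}\mathbf 1_{x\le0}\bigr).
\]
Thus $\sR^\pm(1\pm\sK)e_z=\sR^\pm k_z^\pm$ for $t>0$. By \eqref{R2}, the $t$-derivative of the reproducing kernel is
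\begin{equation}\label{dJ}
-\frac1\pi\bigl(m^{-2}\overline{A(t,z)}A(t,w)+m^2\overline{B(t,z)}B(t,w)\bigr).
\end{equation}
By \eqref{ODE} this is also the derivative of \eqref{J}. The two kernels agree at $t=0$ by \cite[Theorem 19]{dB}, and (2) follows by analytic continuation.

\subsection{The determinants}
For smooth kernels as above, we have the classical formula $\frac d{dt}\log\det(1\pm\sK_t)=\pm\phi_t^\pm(t)$, which gives \eqref{ratio}. By \eqref{dirac},
\[
\frac d{dt}\phi_t^\pm(t)=\mp\nu(t)\phi_t^\pm(t)+\bigl((\sR^++\sR^-)K'(\cdot+t)\bigr)(t).
\]
So $\phi_t^+(t)-\phi_t^-(t)$ has derivative $-\nu^2$, which gives \eqref{det}.

If $\omega>1/2$, approximate $K$ in $L^2(0,2t_1)$. Then $\sK_t$ converges in Hilbert--Schmidt norm, and
\[
\phi_t^\pm(t)=K(2t)\mp\langle(1\pm\sK_t)^{-1}\sP_tK(\cdot+t),\sP_tK(\cdot+t)\rangle
\]
converges in $L^2(0,t_1)$. Hence \eqref{det} persists. If $\omega>1$, approximate $K$ uniformly. Then the Fredholm series converge by Hadamard's inequality, so \eqref{ratio} persists, as does $\det(1+\sK_t)\det(1-\sK_t)=\det(1-\sK_t^2)$. \qed

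\section{Proof of Theorem \ref{main}}

\subsection{Mean values}
Put
\[
Z(z)=\zeta(\sigma-iz),\quad Z_N(z)=\sum_{n\le N}n^{-\sigma+iz},\quad Z^*_N(z)=\sum_{n\le N}\mu(n)n^{-\sigma+iz},
\]
and let $W=|Z|^{-2}$ on $\R$. If $\sigma\le1$, then
\begin{equation}\label{zeta}
\zeta(s)^{\pm1}\ll R^{o(1)}\qquad(\Re s\ge\sigma-\eta,\ R/2\le|\Im s|\le3R,\ R\to\infty).
\end{equation}
For $\sigma=1$ this holds with $\eta\asymp1/\log R$ \cite[Chapter III]{Ti}. For $\sigma<1$ it holds with a fixed $\eta>0$, by Littlewood's argument \cite[Theorem 14.2]{Ti} applied in the assumed zero-free half-plane. For every admissible $\omega$ we have in particular $Z(z)^{\pm1}\ll|z|$ when $\Im z\ge0$, $|z|\ge1$.

\begin{lemma}\label{mean}
There is $\alpha\in(0,1]$ such that each of the functions $f=Z-Z_N$, $1/Z-Z_N^*$, $Z_N/Z-1$ satisfies
\[
\int_{R\le|\theta|\le2R}|f(\theta)|^2d\theta\ll RN^{-\omega}\qquad(R\ge2,\ 1\le N\le R^\alpha).
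\]
If $\omega>1/2$, we can take $\alpha=1$ and replace $N^{-\omega}$ by $N^{-2\omega}$.
\end{lemma}

\begin{proof}
We use the inequality $\int_R^{2R}|\sum a_nn^{i\theta}|^2d\theta\ll\sum|a_n|^2(R+n)$ of \cite{MV}. For $\sigma>1$ it applies directly, since $Z_N/Z-1\ll|Z-Z_N|$.

Let $\sigma\le1$, and regard $f$ as a function of $s=\sigma-i\theta$. It has a Dirichlet series $\sum_{n>N}a_nn^{-s}$ with $|a_n|\le d(n)$, the divisor function. Take $X=R$ if $\sigma<1$, and $X=\exp(\log^3R)$ if $\sigma=1$. In the integral $\frac1{2\pi i}\int_{(1)}f(s+u)\Gamma(u)X^udu$, move the part $|\Im u|\le R/2$ to $\Re u=-\eta$. By \eqref{zeta}, for large $R$,
\[
f(s)=\sum_{n>N}a_nn^{-s}e^{-n/X}+O(NR^{o(1)}X^{-\eta}).
\]
The error is $O(1/N)$ if $\alpha$ is small. The main term contributes
\[
\ll\sum_{n>N}d(n)^2n^{-2\sigma}e^{-2n/X}(R+n)\ll RN^{-\omega}+R^{1-\omega}.\qedhere
\]
\end{proof}

We put
\[
\delta=2\omega\ \ (\omega>1/2),\qquad\delta=\alpha\omega/2\ \ (\omega\le1/2),\qquad\delta'=\min(\delta,1/2).
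\]
A \emph{polynomial} means a finite sum $\sum c_rr^{i\theta}$ over $r\in\Q_{>0}$. Call $f$ \emph{almost periodic} if $\limsup_{R\to\infty}R^{-1}\int_{R\le|\theta|\le2R}|f-Q|$ can be made arbitrarily small by a polynomial $Q$. Then $\Av f=\lim R^{-1}\int_R^{2R}f$ exists. By Lemma \ref{mean}, the product of a polynomial and at most two of the functions $Z^{\pm1},\bar Z^{\pm1}$ is almost periodic.

Let $f$ be almost periodic and $\Delta\not\ni0$ a compact interval. Let $\phi$ be real and $C^2$ with $\phi''\ne0$ in the interior of $\Delta$. Then, as $L\to\infty$,
\begin{equation}\label{average}
\int_\Delta\psi(x)f(Lx)\,dx\to\Av f\int_\Delta\psi,\qquad
\int_\Delta\psi(x)e^{iL\phi(x)}f(Lx)\,dx\to0,
\end{equation}
uniformly for $\psi$ in a compact subset of $C(\Delta)$. Indeed, by approximation we may take $f=r^{i\theta}$ and $\psi$ smooth with support inside $\Delta$, and then apply the lemmas of Riemann--Lebesgue and van der Corput.

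\subsection{The prediction error and its dual}
Definition \eqref{P} says that
\[
P(T)=\inf\Bigl\{\Av(|Q|^2W):Q=1+\sum_{0<\log r<T}c_rr^{i\theta}\Bigr\},
\]
with $Q$ a polynomial. The term $r=1$ of \eqref{P} shows that $P\ge1$. The choices $Q=1$ and $Q=Z_N$ with $N=e^T/2$ give
\begin{equation}\label{Pbound}
1\le P(T)\le\zeta(2\sigma)/\zeta(4\sigma),\qquad P(T)-1\ll e^{-\delta T}.
\end{equation}

\begin{lemma}\label{duality}
For $T>0$,
\[
P(T)^{-1}=\inf\Bigl\{\Av(|Q|^2W^{-1}):Q=1+\sum_{\log r>0\text{ or }\log r\le-T}c_rr^{i\theta}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $P^*$ be the right-hand side. The product of a competitor for $P$ and a competitor for $P^*$ has mean $1$, so $PP^*\ge1$.

Identify $p^{i\theta}$, for $p$ prime, with the coordinate $z_p$ of the infinite torus. By Lemma \ref{mean} the means become Haar integrals, and $W$ becomes $\prod_p|1-p^{-\sigma}z_p|^2$. Both $W$ and $W^{-1}$ are integrable. Let $f$ be the element of least norm in the $L^2(W^{-1})$-closure of the competitors for $P^*$, and put $h=\bar fW^{-1}/P^*$. Then $\int|h|^2W=1/P^*$, so $h\in L^1$. The orthogonality relations for $f$ say that $\int h=1$ and that the spectrum of $h$ lies in $0\le\log r<T$.

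Let $h_n$ be obtained from $h$ by integrating over the $z_p$ with $p>n$, and let $W_{>n}$ be the corresponding factor of $W$. The Cauchy--Schwarz inequality in these variables gives
\[
\int|h_n|^2W\le\int W_{>n}\int W_{>n}^{-1}\int|h|^2W=\frac1{P^*}\prod_{p>n}\frac{1+p^{-2\sigma}}{1-p^{-2\sigma}}.
\]
For functions of the $z_p$ with $p\le n$, the norms of $L^2(W)$ and $L^2$ are equivalent. Hence the Fourier series of $h_n$ converges in $L^2(W)$, and the left-hand side is at least $P$. Now let $n\to\infty$.
\end{proof}

Taking $Q=Z_N^*-n^{-\sigma-i\theta}/\zeta(2\sigma)$ with an integer $n\ge e^T$, and letting $N\to\infty$, we get $P(T)^{-1}\le1-n^{-2\sigma}/\zeta(2\sigma)$. Thus $P(T)>1$.

\subsection{Rescaling of the spaces}
From now on
\[
L=4\pi e^{2t}=4\pi a^2,\qquad\kappa=\frac\omega2+\frac74,\qquad c_0=\sqrt\pi\,(2\pi)^{-\sigma/2},
\]
and $L$ is large. Stirling's formula gives, with a real constant $c_1$,
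\begin{equation}\label{stirling}
\gamma(\sigma+u)=c_0u^\kappa\Bigl(\frac u{2\pi e}\Bigr)^{u/2}\Bigl(1+\frac{c_1}u+O(|u|^{-2})\Bigr)\qquad(\Re u\ge0,\ u\to\infty).
\end{equation}
Let $\Sigma=\{x\in\R:|x|\ge1\}$, $\Omega=\C\setminus\Sigma$, $T(x)=\arcosh|x|$ and $|w|_*=1+|w|$. We use three coordinates on $\Omega$:
\[
w=i\sinh v=\tfrac i2(\lambda-\lambda^{-1}),\qquad\lambda=e^v,\qquad|\Im v|<\pi/2,\qquad\Re\lambda>0 .
\]
The half-plane $\C^+$ corresponds to $|\lambda|>1$. Subscripts $\pm$ denote boundary values on $\Sigma$ from $\C^\pm$. For instance, $v_\pm=\pm T(x)-\frac{\pi i}2\sgn x$. Define
\[
g=\tfrac12(v\sinh v-\cosh v),\qquad M(w)=c_0L^{\kappa-1/2}(1+\cosh v)^\kappa e^{Lg}.
\]
Then $M$ is even, $M=M^\sharp$, $dg/dw=-iv/2$, and $|1+\cosh v|\asymp|w|_*$. On $\Sigma$ we have $|1+\cosh v|=|x|$ and $\Re g=-\pi|x|/4$. On $[-1,1]$ we have $g+\pi|x|/4=-\frac12\int_{|x|}^1\arccos u\,du$. Therefore \eqref{stirling} and $1/Z(x)\ll|x|_*$ give
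\begin{equation}\label{weight}
\frac{L|M(x)|^2}{|E(Lx)|^2}=
\begin{cases}
W(Lx)\bigl(1+O((Lx)^{-2})\bigr),&x\in\Sigma,\\
O\bigl(L^{2\kappa}\exp(-cL(1-|x|)^{3/2})\bigr),&|x|<1,
\end{cases}
\end{equation}
with $c>0$. For fixed $L$, \eqref{stirling} also gives
\begin{equation}\label{infinity}
\sqrt L\,M(z/L)\sim\gamma(\sigma-iz)e^{itz}\qquad(z\to\infty,\ \Im z\ge0).
\end{equation}
On $\Sigma$, the unimodular function $\Lambda=M_-/M_+$ equals $\Lambda_0e^{iL\phi}$, where $\phi'=T$ and $\Lambda_0$ is continuous and independent of $L$.

The functions $T$, $v_\pm$, $M_\pm$ continue analytically to the double cone
\[
\mathcal C=\{x+iy:|y|<|x|-1\}.
\]
There $|\Im v_\pm|<3\pi/4$ and $\Re T(x+iy)\ge T(x)$, as one sees from $\pm w=\cosh T$. Since $\Re(g_+-g_-)=\int_0^y\Re T(x+iu)\,du$,
\begin{equation}\label{cone}
|M_\pm(w)|\ll|M(w)|e^{-LT(x)|y|}\qquad(w=x+iy\in\mathcal C,\ \pm y<0).
\end{equation}

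For $F\in\cH_t$ put $u_F(w)=F(Lw)/M(w)$, so that $u_{F,+}=\Lambda u_{F,-}$. By \eqref{infinity}, both $u_F/Z(L\,\cdot)$ and $u_F/(1+\cosh v)^2$ belong to $H^2(\C^+)$. The same holds in $\C^-$ with $Z^\sharp$ in place of $Z$. Cauchy's formula in $\Omega$ for $u_F/(1+\cosh v)^2$ gives
\begin{equation}\label{apriori}
|u_F(w)|\ll\frac{|w|_*^2\,[F]}{\operatorname{dist}(w,\Sigma)},\qquad[F]:=\int_\Sigma|u_F|\frac{dx}{x^2}\ll\|F\|.
\end{equation}
The last bound follows from \eqref{weight} and $\int_\Sigma|Z(Lx)|^2x^{-4}dx\ll1$. Define
\begin{gather*}
S_L(w',w)=\frac{J(t;Lw',Lw)}{\overline{M(w')}M(w)},\\
S(w',w)=\Bigl(4\pi\cosh\frac{v-\overline{v'}}2\;\overline{D(v')\sqrt{\cosh v'}}\;D(v)\sqrt{\cosh v}\Bigr)^{-1}.
\end{gather*}
Thus $S_L(w,w)=\sup\{|u_F(w)|^2:F\in\cH_t,\ \|F\|\le1\}$.

\begin{proposition}\label{kernel}
{\rm (a)} $S_L\to S$ locally uniformly on $\Omega\times\Omega$ as $L\to\infty$.

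{\rm (b)} There are $L_0,Y_0$ such that $4\pi YS_L(iY,iY)=1+O(Y^{-\delta'})$ uniformly for $L\ge L_0$ and $Y\ge Y_0$.

{\rm (c)} If $\omega>1/2$, then
\[
\lim_{L\to\infty}\limsup_{Y\to\infty}\bigl|Y\log\bigl(4\pi YS_L(iY,iY)\bigr)+I_\omega\bigr|=0 .
\]
\end{proposition}

The lower and upper bounds for $S_L$ are proved in parallel, and are labelled by $\varepsilon=1$ and $\varepsilon=-1$. Fix a sufficiently large integer $n_0=n_0(\omega)$. Let $\mathcal L$ be the linear span of the functions $(1+\lambda)^{-j}$, $j\ge1$. Our data are a function
\[
U\in U_0\cdot(1+\mathcal L),\qquad U_0=\Bigl(\frac{\lambda(1+\lambda^2)}{(1+\lambda)^3}\Bigr)^{n_0},
\]
and a point $\lambda_0$ of the sector $\mathcal S=\{|\lambda|\ge2,\ |\arg\lambda|\le\pi/8\}$. The corresponding point $w_0$ lies outside $\mathcal C$, and $\Im w_0\asymp|\lambda_0|$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
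\begin{align*}
u&=\frac U{1+\lambda/\bar\lambda_0},&b(x,\theta)&=1+\sum_{n\ge2}\chi(|x|^\alpha/n)\,n^{-\sigma+i\theta}&&(\varepsilon=1),\\
u&=\frac U{1-\lambda/\lambda_0},&b(x,\theta)&=1/Z(\theta)&&(\varepsilon=-1).
\end{align*}
In both cases, uniformly in $\lambda_0$,
\begin{equation}\label{ubound}
|u_+(x)|^2\ll_U(1+x^2/|\lambda_0|^2)^{-1},\qquad|u_-(x)|\ll_Ux^{-2}.
\end{equation}
A \emph{symbol} is a function $q(x,\theta)=b(x,\theta)+\sum_rq_r(x)r^{i\theta}$, where the sum is finite, $q_r\in C_c^\infty(\{|x|>1\})$, and on the support of $q_r$
\[
0<\log r<T(x)\quad(\varepsilon=1),\qquad\log r\notin[-T(x),0]\quad(\varepsilon=-1).
\]
Given a symbol, put
\[
\Psi(x)=u_+\,q(x,Lx)+\varepsilon\Lambda^\varepsilon u_-\,\overline{q(x,Lx)},\qquad
\mathcal N=\int_\Sigma|\Psi(x)|^2W(Lx)^\varepsilon dx .
\]

Let $e(x)=b(x,Lx)Z(Lx)^{-\varepsilon}-1$, which vanishes for $\varepsilon=-1$. For $\varepsilon=1$ we have $b=\int_1^2\chi'(\tau)Z_{|x|^\alpha/\tau}\,d\tau$, where $Z_N=1$ for $N<1$. So for $X\le|x|\le2X$,
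\[
|e(x)|\ll\int_{X^\alpha/2}^{(2X)^\alpha}|Z_N(Lx)/Z(Lx)-1|\,\frac{dN}N .
\]
Lemma \ref{mean} with $R=LX$ now gives, for $X\ge1$,
\begin{equation}\label{e}
\frac1X\int_{X\le|x|\le2X}|e|^2dx\ll
\begin{cases}X^{-\delta},&\omega>1/2,\\X^{-2\delta},&\omega\le1/2.\end{cases}
\end{equation}
Together with the boundedness of the dyadic means of $W^{\pm1}$, this shows that
\begin{equation}\label{Psi}
\int_\Sigma(1+|\Psi|^2)W(Lx)^\varepsilon x^{-2}dx\ll_{U,q}1 .
\end{equation}
In the next two subsections $U$ and $q$ are fixed, $L\to\infty$, and all estimates are uniform in $\lambda_0\in\mathcal S$.

\subsection{Construction of entire functions}
The function $\Phi=\Re g$ is locally Lipschitz on $\C$, with $|\nabla\Phi|=|v|/2\ll\log(2+|w|)$. Its Laplacian is the measure $T(x)dx$ on $\Sigma$.

\begin{lemma}\label{dbar}
Let $k\ge1$ and $L\ge L_0(k)$. If $G\in C^1(\C)$ and $|\bar\partial G|\le e^{L\Phi}(L|w|_*)^{-k-5}$, then some entire function differs from $G$ by $O_k(e^{L\Phi}(L|w|_*)^{-k})$.
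\end{lemma}

\begin{proof}
For large $L$, the function $\varphi=L\Phi-(k+3)\int_2^3\log|w-x|\,dx$ is subharmonic. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, there is $h$ with $\bar\partial h=\bar\partial G$ and
\[
\int_\C|h|^2e^{-2\varphi}(1+|w|^2)^{-2}\le\int_\C|\bar\partial G|^2e^{-2\varphi}.
\]
Hence $\int|h|^2e^{-2L\Phi}|w|_*^{2k+2}\ll L^{-2k-10}$. On the disc $\mathbb D$ of radius $\varrho=(L|w|_*)^{-1}$ about $w$, the function $L\Phi$ varies by $O(1)$. The Cauchy--Pompeiu formula gives
$|h(w)|\ll\varrho^{-1}\|h\|_{L^2(\mathbb D)}+\varrho\sup_{\mathbb D}|\bar\partial h|$.
So $G-h$ has the required property.
\end{proof}

\begin{lemma}\label{lower}
Let $\varepsilon=1$. There is $F\in\cH_t$ such that
\[
u_F(w_0)=u(w_0)+O((L|\lambda_0|)^{-2}),\qquad\|F\|^2=\mathcal N+o(1).
\]
\end{lemma}

\begin{proof}
Write $w=x+iy$ and $d=|x|-1$. Since $u$ is holomorphic and bounded in $|\arg\lambda|\le3\pi/4$, the functions $u_\pm$ continue to $\mathcal C$, where they are $O(\min(1,d)^{n_0/2})$. Let $\chi_\pm(w)=\chi(3\pm4y/d)$ on $\mathcal C$. Thus $\chi_\pm=1$ for $\pm y\ge-d/4$, and $\chi_\pm=0$ for $\pm y\le-d/2$. Put
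\[
G_0=\chi_+M_+u_++\chi_-M_-u_-\ \text{ in }\mathcal C,\qquad G_0=Mu\ \text{ elsewhere}.
\]
This function is $C^1$, also at $\pm1$, where it vanishes to high order. By \eqref{cone} and $T(x)\gg\min(1,\sqrt d)$,
\[
|\bar\partial G_0|\ll|M|\,d^{-1}\min(1,d)^{n_0/2}e^{-LT(x)d/4}\ll|M|(L|w|_*)^{-(n_0-2)/3}
\]
in $\mathcal C$, while $\bar\partial G_0=0$ elsewhere.

Including the terms of $b$, write $q=1+\sum_rp_r(x)r^{i\theta}$. Then $p_r^{(j)}\ll_j|x|^{-j}$ uniformly in $r$, and each $x$ lies in $O(|x|)$ of the supports. For some $\eta>0$, we have $\eta\le\log r\le T(x)-\eta$ on the support of $p_r$; in particular $d\asymp|x|$ there. Put
\[
\tilde p_r(w)=\chi_+\chi_-\sum_{j\le n_0}p_r^{(j)}(x)\frac{(iy)^j}{j!}
\]
in $\mathcal C$, and $\tilde p_r=0$ elsewhere. Then $\bar\partial\tilde p_r\ll|y|^{n_0}|x|^{-n_0-1}$. On the support of $\tilde p_r$, \eqref{cone} gives $|M_\pm r^{\pm iLw}|\ll|M|e^{-\eta L|y|}$ for both signs of $y$. Therefore
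\[
G=G_0+\sum_r\bigl(M_+u_+\,\tilde p_r\,r^{iLw}+M_-u_-\,\tilde p_r^{\,\sharp}\,r^{-iLw}\bigr)
\]
satisfies $\bar\partial(G-G_0)\ll|M|(L|w|_*)^{-n_0}$ and $G\ll|M||w|_*$. Moreover $G=M_+\Psi$ on $\Sigma$, and $G=Mu$ outside $\mathcal C$.

We have $e^{L\Phi}\ll|M|\ll(L|w|_*)^\kappa e^{L\Phi}$. So if $n_0$ is large enough, Lemma \ref{dbar} gives an entire function $F$ with
\[
F(Lw)=G(w)+O\bigl(|M(w)|(L|w|_*)^{-\kappa-2}\bigr).
\]
This proves the assertion on $u_F(w_0)$. By \eqref{weight} and \eqref{Psi}, the set $\Sigma$ contributes $\mathcal N+O(L^{-2})$ to $\|F\|^2$, and $\mathcal N<\infty$ by \eqref{ubound} and \eqref{e}. The interval $(-1,1)$ contributes $O(L^{2\kappa-2n_0/3}+L^{-4})=o(1)$. Finally, $F/(e^{itz}E)$ and $F^\sharp/(e^{itz}E)$ are holomorphic in $\Im z\ge0$, of polynomial growth there by \eqref{infinity}, and square integrable on $\R$. Hence they belong to $H^2$, and $F\in\cH_t$.
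\end{proof}

\subsection{The dual inequality}

\begin{lemma}\label{upper}
Let $\varepsilon=-1$. Uniformly for $F\in\cH_t$,
\[
\pi\bigl|(\lambda_0+\lambda_0^{-1})U(\lambda_0)\,u_F(w_0)\bigr|\le|Z(Lw_0)|\,(\mathcal N+o(1))^{1/2}\|F\|.
\]
\end{lemma}

\begin{proof}
The function $u$ is $O(1/|w|)$ at infinity. Its only pole in $\Omega$ is $w_0$, with residue $-\frac i2(\lambda_0+\lambda_0^{-1})U(\lambda_0)$. Apply the residue theorem to $u_Fu/Z(L\,\cdot)$ in $\C^+$ and to $u_Fu/Z^\sharp(L\,\cdot)$ in $\C^-$, and subtract. This gives
\begin{multline}\label{residue}
\pi(\lambda_0+\lambda_0^{-1})U(\lambda_0)\frac{u_F(w_0)}{Z(Lw_0)}
=\int_\Sigma u_{F,+}\Bigl(\frac{u_+}{Z(Lx)}-\frac{\bar\Lambda u_-}{\overline{Z(Lx)}}\Bigr)dx\\
+2i\int_{-1}^1u_Fu\,\Im\frac1{Z(Lx)}\,dx .
\end{multline}
By \eqref{apriori}, Cauchy's estimates and the vanishing of $u$ at $\pm1$, the functions $u_Fu/[F]$ are bounded in $C^1[-1,1]$. By Lemma \ref{mean} and \eqref{average}, $1/Z(Lx)\to1$ weakly in $L^2(-1,1)$. Hence the last integral is $o([F])$.

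Next we show that, for each term $q_r$ of the symbol,
\begin{equation}\label{free}
\int_\Sigma u_{F,+}u_+q_r\,r^{iLx}dx\ll[F]/L .
\end{equation}
Put $f=u_+q_r$. Extend it to $\tilde f$ by multiplying $f(x)+iyf'(x)$ by a cutoff in $y$ which equals $1$ near $0$ and has small fixed support. Then $\bar\partial\tilde f\ll|y|$, so $u_F\bar\partial\tilde f\ll[F]$ by \eqref{apriori}. If $r>1$, Stokes' formula in $\C^+$ gives \eqref{free}, because $|r^{iLw}|=r^{-Ly}$. Otherwise $\log r\le-T(x)-2\eta$ on the support of $q_r$, for some $\eta>0$. Then we write $u_{F,+}=\Lambda u_{F,-}$ and use Stokes' formula in $\C^-$, where $|\Lambda r^{iLw}|\ll e^{-\eta L|y|}$ on the support of $\tilde f$. This proves \eqref{free}. Interchanging the half-planes, we get the same bound for $\int u_{F,-}u_-\bar q_rr^{-iLx}dx$.

Hence the right-hand side of \eqref{residue} equals $\int_\Sigma u_{F,+}\Psi\,dx+o([F])$. Its modulus is at most $\int_\Sigma|u_F|(|\Psi|+o(1)x^{-2})\,dx$. Now use the Cauchy--Schwarz inequality, \eqref{weight} and \eqref{Psi}.
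\end{proof}

\subsection{Proof of Proposition \ref{kernel}}
For $X\ge2$ put
\[
\mathcal T=\frac1X+\int_X^\infty\frac{x^{-\delta}\,dx}{1+x^2/|\lambda_0|^2}.
\]

\begin{lemma}\label{symbol}
For $\varepsilon=\pm1$ and $X\ge2$, there is a symbol such that
\[
\mathcal N\le\int_\Sigma(|u_+|^2+|u_-|^2)P(T(x))^\varepsilon dx+C_U\mathcal T
\]
for all $L\ge L_0(U,X)$ and $\lambda_0\in\mathcal S$. The constant $C_U$ does not depend on $X$.
\end{lemma}

\begin{proof}
Divide $[1,X]$ into short intervals $\Delta_j$. For $\varepsilon=1$, let $Q_j$ be a nearly optimal polynomial for $P(T(\min\Delta_j))$. For $\varepsilon=-1$, let it be nearly optimal in Lemma \ref{duality} for $T(\max\Delta_j)$. Choose smooth functions $0\le\psi_j\le1$, supported inside $\Delta_j$ and equal to $1$ on most of it, and put
\[
q=b+\sum_j\psi_j(|x|)(Q_j-b').
\]
Here $b'=b$ if $\varepsilon=1$, and $b'=Z_N^*$ with $N$ large if $\varepsilon=-1$. Note that $\Av|1-ZZ_N^*|^2\le\sum_{n>N}d(n)^2n^{-2\sigma}\to0$. Then $q$ is a symbol. Since $P$ is bounded and monotone, the choices can be made so that
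\[
\int_{1\le|x|\le X}\max\bigl\{0,\ \Av(|q(x,\cdot)|^2W^\varepsilon)-P(T(x))^\varepsilon\bigr\}dx\le1/X .
\]
On $1\le|x|\le X$, the functions $u_\pm$ with $\lambda_0\in\mathcal S$ form a bounded equicontinuous family. Expand $|\Psi|^2$ and apply \eqref{average}. The cross terms contain $\Lambda^{\pm1}$ and tend to zero. So the part of $\mathcal N$ with $|x|\le X$ equals
\[
\int_{1\le|x|\le X}(|u_+|^2+|u_-|^2)\Av(|q(x,\cdot)|^2W^\varepsilon)\,dx+o(1),
\]
which satisfies the required bound.

For $|x|>X$ we have $|\Psi|^2W(Lx)^\varepsilon\le(|u_+|^2+O_U(x^{-2}))|1+e|^2$. By \eqref{Pbound}, \eqref{ubound} and \eqref{e}, the integral of this over $|x|>X$ is at most
\[
\int_{|x|>X}|u_+|^2P(T(x))^\varepsilon dx+2\Re\int_{|x|>X}|u_+|^2e\,dx+O_U(\mathcal T).
\]
The middle term occurs only for $\varepsilon=1$. If $\omega\le1/2$, it is $O_U(\mathcal T)$ by \eqref{e}. If $\omega>1/2$, we have an absolutely convergent expansion $e=\sum_{n\ge2}e_n(x)n^{-\sigma+iLx}$ with $e_n^{(j)}\ll d(n)|x|^{-j}$. Also $(|u_+|^2)^{(j)}\ll_U|x|^{-j}$, by Cauchy's estimates in $\mathcal C$. Two integrations by parts show that the middle term is $O_U(1/L)$.
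\end{proof}

In the coordinate $\lambda$, definition \eqref{D} reads
\begin{equation}\label{D2}
\log D=\frac1{2\pi}\int_\R\frac{\log P(|\log|\beta||)}{\lambda-i\beta}\,d\beta
=\frac1\pi\int_0^\infty\frac{\lambda\log P(|\log\beta|)}{\lambda^2+\beta^2}\,d\beta .
\end{equation}
So $D^{\pm1}$ are bounded, and $|D_\pm|^2=P(T(x))$ almost everywhere on $\Sigma$. Put
\[
h=UD^\varepsilon\sqrt{1+\lambda^{-2}},\qquad n_*=\frac{\pi|\lambda_0|^2}{2\Re\lambda_0},\qquad d\varpi=\frac{\Re\lambda_0}\pi\frac{d\beta}{|i\beta-\lambda_0|^2}.
\]
The function $h$ is bounded in $\Re\lambda>0$, and $\varpi$ is the harmonic measure at $\lambda_0$. Since $|dw|=\frac12|1+\lambda^{-2}||d\lambda|$, the integral in Lemma \ref{symbol} equals
\[
n_*\int|h|^2d\varpi\le n_*\Bigl(|h(\lambda_0)|^2+\int|h-1|^2d\varpi\Bigr).
\]
Write $S_0=S(w_0,w_0)=(2\pi\Re\lambda_0\,|1+\lambda_0^{-2}|\,|D|^2)^{-1}$, with $D$ evaluated at $w_0$. Then $n_*S_0\asymp1$, and
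\begin{align*}
|u(w_0)|^2&=n_*|h(\lambda_0)|^2S_0&&(\varepsilon=1),\\
\pi^2|(\lambda_0+\lambda_0^{-1})U(\lambda_0)|^2&=n_*|h(\lambda_0)|^2/S_0&&(\varepsilon=-1).
\end{align*}
Also $Z(Lw_0)=1+O((L|\lambda_0|)^{-2})$. Lemmas \ref{lower}, \ref{upper} and \ref{symbol} therefore give, for both signs,
\begin{equation}\label{master}
\Bigl(\frac{S(w_0,w_0)}{S_L(w_0,w_0)}\Bigr)^{\varepsilon}\le1+4\int|h-1|^2d\varpi+\frac{C'_U\mathcal T}{|\lambda_0|}
\end{equation}
whenever $L\ge L_0(U,X)$, $\lambda_0\in\mathcal S$ and $|h(\lambda_0)|\ge1/2$. We may choose $U$ separately for each sign. Let $h_0$ be the function $h$ for $U=U_0$. It is bounded and outer, and $h$ ranges over $h_0+h_0\mathcal L$. Recall that the product of $\mathcal L$ with a bounded outer function is dense in the Hardy space $H^2$ of $\Re\lambda>0$.

(a) Fix $\lambda_0$. By density, $(h-1)/(1+\lambda)$ can be made arbitrarily small in $H^2$. Then $\int|h-1|^2d\varpi$ and $h(\lambda_0)-1$ are small. Choosing first $U$, then $X$, then $L$, we obtain $S_L(w_0,w_0)\to S(w_0,w_0)$ from \eqref{master}. By \eqref{apriori} the kernels $S_L$ form a normal family. A kernel which is antiholomorphic in $w'$ and holomorphic in $w$ is determined by its diagonal values on an open set. This proves (a).

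(b) Take $U=U_0$, $X=2$ and $\lambda_0$ real and large. Then $w_0=iY$ with $\lambda_0=2Y+O(1/Y)$. By \eqref{Pbound} and \eqref{D2}, both $D$ and $h$ are $1+O(\lambda_0^{-\delta'})$ at $\lambda_0$, and $|h(i\beta)|^2=1+O(|\beta|_*^{-\delta'})$. Hence
\[
\int|h-1|^2d\varpi=\int(|h|^2-1)\,d\varpi-2\Re(h(\lambda_0)-1)\ll\lambda_0^{-\delta'} .
\]
Since $\mathcal T\ll\lambda_0^{1-\delta'}$ and $4\pi YS(iY,iY)=D(v)^{-2}\tanh v$, \eqref{master} gives (b).

(c) Now $\delta>1$, so $I_\omega<\infty$ by \eqref{Pbound}. By \eqref{D2}, $\lambda\log D\to I_\omega$ as $\lambda\to+\infty$. Thus $Y\log(4\pi YS(iY,iY))\to-I_\omega$. Further, $\log D\in H^2$, being the Cauchy integral of an $L^2$ function. As its real part is bounded, $D^\varepsilon-1\in H^2$, and so $h_0-1\in H^2$. Given $\eta>0$, we can therefore choose $U$ with $\int_\R|h(i\beta)-1|^2d\beta<\eta$. Next choose $X$ so that $C'_U\mathcal T<\eta$ for all $\lambda_0$. For $L\ge L_0(U,X)$ and all large real $\lambda_0$, the right-hand side of \eqref{master} is at most $1+3\eta/\lambda_0$. This proves (c). \qed

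\subsection{From the kernel to the Hamiltonian}
Proposition \ref{kernel}(a) determines only an integral of $m^{-2}$. To obtain pointwise values, we bound the oscillation of $m$ by means of part (b).

Let $y>0$. By \eqref{J}, $J(t;iy,iy)=A(t,iy)B(t,iy)/(\pi iy)$. Whenever this is positive, define a real number $\rho=\rho(t,y)$ by
\[
e^{2\rho}=m(t)^2\frac{B(t,iy)}{iA(t,iy)}.
\]
Then \eqref{ODE} gives $\partial_tA/A=-ye^{2\rho}$ and $\partial_tB/B=-ye^{-2\rho}$. Hence
\begin{equation}\label{rho}
\partial_t\log J(t;iy,iy)=-2y\cosh2\rho,\qquad\partial_t(\rho-\log m)=y\sinh2\rho .
\end{equation}
On the other hand, with $Y=y/L$,
\begin{equation}\label{Jy}
\log\bigl(4\pi yJ(t;iy,iy)\bigr)=\ell(t,y)+\log\bigl(4\pi YS_L(iY,iY)\bigr),
\end{equation}
where $\ell(t,y)=\log(LM(iY)^2)$ is given by
\begin{equation}\label{ell}
\ell=2\log c_0+2\kappa\log\bigl(L+\sqrt{L^2+y^2}\bigr)+y\arsinh\frac yL-\sqrt{L^2+y^2}.
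\end{equation}

\begin{lemma}\label{holder}
There are $t_0,\eta_0>0$ such that
\[
|\log m(t')-\log m(t)|\ll\eta^{\delta'/2}\qquad(t\ge t_0,\ 0<\eta\le\eta_0,\ t\le t'\le t+\eta/L).
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be any subinterval of $[t,t+\eta/L]$, and take $y=1/|\Delta|\ge L/\eta_0$. Since $\partial_t=2L\partial_L$,
\[
\partial_t\ell=\frac{4\kappa L}{\sqrt{L^2+y^2}}-2\sqrt{L^2+y^2}=-2y+O(L^2/y).
\]
Integrate the first equation of \eqref{rho} over $\Delta$, and apply \eqref{Jy} and Proposition \ref{kernel}(b) at both end points. We get
\[
\frac1{|\Delta|}\int_\Delta(\cosh2\rho-1)\,d\tau\ll(L|\Delta|)^{\delta'}.
\]
Hence the means of $|\rho|$ and $|\sinh2\rho|$ over $\Delta$ are $O((L|\Delta|)^{\delta'/2})$. By the second equation of \eqref{rho}, the oscillation of $\rho-\log m$ on $\Delta$ obeys the same bound. So does, therefore, the mean oscillation of $\log m$ on $\Delta$. Now sum the differences of the means of $\log m$ along dyadic subintervals shrinking to $t$ and to $t'$, and use the continuity of $m$.
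\end{proof}

By Proposition \ref{kernel}(a),
\[
J(t;0,0)\sim\frac{M(0)^2}{4\pi D(0)^2},\qquad LM(0)^2=c_0^2(2L)^{2\kappa}e^{-L}.
\]
Replacing $t$ by $t+\eta/L$ increases $L$ by $2\eta+o(1)$. Thus \eqref{dJ} gives, for fixed $\eta$,
\[
\frac{\xi(\sigma)^2}\pi\int_t^{t+\eta/L}m^{-2}d\tau=\bigl(1-e^{-2\eta}+o(1)\bigr)J(t;0,0).
\]
By Lemma \ref{holder}, the integral is $(\eta/L)\,m(t)^{-2}(1+O(\eta^{\delta'/2}))$. Letting $t\to\infty$ and then $\eta\to0$, we find
\begin{equation}\label{m}
m(t)^2\sim\frac{2\xi(\sigma)^2D(0)^2}{LM(0)^2},\qquad\text{that is,}\qquad
m(t)\sim\frac{\sqrt2\,\xi(\sigma)D(0)}{c_0(2L)^\kappa}\,e^{L/2}.
\end{equation}
Since $L=4\pi a^2$ and $\sqrt2/(c_0(8\pi)^\kappa)=2^{-\omega-9/2}\pi^{-2}$, Theorem \ref{main} follows. \qed

\section{Proof of Theorems \ref{solution} and \ref{determinant}}

\subsection{Proof of Theorem \ref{solution}}
By \eqref{J} and parity,
\[
B(t,z)=\frac{\pi z}{\xi(\sigma)}J(t;0,z),\qquad A(t,z)=\xi(\sigma)\frac{J(t;-\bar z,z)}{J(t;0,z)}.
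\]
Put $z=Lw$ and apply Proposition \ref{kernel}(a). The kernel $S$ has no zeros, and the point $-\bar w$ has coordinate $\bar v$. We obtain
\[
B\sim\frac{iLM(0)M(w)\sinh\frac v2}{2\xi(\sigma)D(0)D(v)\sqrt{\cosh v}},\qquad
A\sim\xi(\sigma)\frac{M(w)}{M(0)}\frac{D(0)}{D(v)}\frac{\cosh\frac v2}{\sqrt{\cosh v}},
\]
locally uniformly in $\Omega$. With \eqref{m}, these are the first two formulas. The last formula follows from the second, since $i\sinh\frac v2\sim z/(2L)$ for bounded $z$.

Finally, $\log(A(t,Lw)/\xi(\sigma))-L(g(w)-g(0))$ is even, holomorphic and uniformly bounded in $|w|<1/2$ for large $L$, and it vanishes at $0$. So it is $O(|w|^2)$. As $g(w)-g(0)=-w^2/4+O(|w|^4)$, we get $A(t,z)=\xi(\sigma)(1-z^2/(4L)+O(L^{-2}))$ for bounded $z$. \qed

\subsection{Proof of Theorem \ref{determinant}}
Let $\omega>1/2$. We have already seen that $0<I_\omega<\infty$. Fix a large $t$ and let $y\to\infty$. By Proposition \ref{kernel}(b) and the monotonicity of $J$, the function $\rho(\cdot,y)$ is defined on $[0,t+2]$ for large $y$. We have
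\[
4\pi yJ(0;iy,iy)=E(iy)^2(1-\Theta_\omega(iy)^2),\qquad\Theta_\omega(iy)^2\ll y^{-2\omega}=o(1/y).
\]
Integrate the first equation of \eqref{rho}, and expand \eqref{stirling} and \eqref{ell} in powers of $1/y$. This gives
\begin{multline}\label{entropy}
2y^2\int_0^t(\cosh2\rho-1)\,d\tau\\
=\frac{L^2}4-2\kappa L+2c_1-LY\log\bigl(4\pi YS_L(iY,iY)\bigr)+o(1).
\end{multline}

We claim that the left-hand side tends to $\int_0^t\nu^2$. Apply \eqref{entropy} with $t+2$ in place of $t$, together with Proposition \ref{kernel}(b). For large $y$ this yields a point $t'\in[t+1,t+2]$ with $|\rho(t')|\le1$. By \eqref{rho}, $\rho'=\nu+2yk\rho$, where $k=\sinh(2\rho)/(2\rho)\ge1$. Hence
\[
\rho(\tau)=\rho(t')e^{-2y\int_\tau^{t'}k}-\int_\tau^{t'}\nu(\tau')e^{-2y\int_\tau^{\tau'}k}\,d\tau' .
\]
Since $\nu\in L^2_{\rm loc}$, we get $\rho=O(y^{-1/2})$ on $[0,t+\frac12]$, so $k\to1$ uniformly there. The kernels $2ye^{-2yx}\mathbf 1_{x>0}$ form an approximate identity. The same formula therefore shows that $2y\rho\to-\nu$ in $L^2(0,t)$, and the claim follows.

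Proposition \ref{kernel}(c) now gives
\begin{equation}\label{nu2}
\int_0^t\nu^2d\tau=\frac{L^2}4+(I_\omega-2\kappa)L+o(L)\qquad(t\to\infty).
\end{equation}
Integrating once more and using \eqref{det}, we obtain
\[
\log\det(1-\sK_t^2)=-\frac{L^2}{16}+\frac{2\kappa-I_\omega}2L+o(L),
\]
which is the first formula of the theorem. By \eqref{m}, $\log m(t)=L/2-2\kappa t+\text{const}+o(1)$. Together with \eqref{ratio}, this gives the third formula. By an integration by parts it also gives
\[
\int_0^t4\pi e^{2\tau}\nu(\tau)\,d\tau=\frac{L^2}4-\kappa L+o(L).
\]
Combining this with \eqref{nu2}, we get $\int_0^t(\nu-4\pi e^{2\tau})^2d\tau=I_\omega L+o(L)$, which is the second formula. \qed

\section{Comments on the validity of the theorems}

The hypothesis on the zeros cannot be dropped from Proposition \ref{system}, on which Theorems \ref{main} and \ref{solution} rest. Let $\omega_0\ge0$, and suppose that $1\pm\sK_t$ are invertible for all $t\ge0$ and all $\omega>\omega_0$. The operators $\sK_t$ are compact, self-adjoint and continuous in norm, and $\sK_0=0$. Hence $\|\sK_t\|<1$ for all $t$. Applying this to $e^x\mathbf 1_{x<0}$ and letting $t\to\infty$, we find that $\Theta_\omega(z)/(1-iz)\in H^2$. A zero $s_0$ of $\xi$ with $\Re s_0>\frac12+\omega_0$ would then force $\xi(s_0-2\omega)=0$ for an interval of values of $\omega$, which is impossible. So every $\omega>\omega_0$ is admissible.

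An unconditional version for all $\omega>0$ is thus equivalent to RH, and we obtain no new information on the zeros. Conversely, any zero-free half-plane enlarges the unconditional range. The half-plane $\Re s>7/8$ announced in the preprint \cite{OA}, which we have not used, makes every $\omega>3/8$ admissible.

The range of Theorem \ref{determinant} is the largest possible. For $\omega\le1/2$ and $a>1$, the operator $\sH_{\omega,a}^2$ is not of trace class, because $K(x)\asymp x^{\omega-1}$ as $x\to0^+$.

We have not obtained a rate for the error in Theorem \ref{main}, a closed form for $P_\omega$, or uniformity as $\omega\to0$. In particular, our results do not cover the Hamiltonian of $\xi+\xi'$ studied in \cite{Su26}.

\end{document}
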